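\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Distinguishing planar Brownian images by truncation]
{A short proof that correlation profiles distinguish planar Brownian images}
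\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Troscheit recently proved that the planar Brownian images of two $s$-Frostman measures,
$0<s<1$, have mutually singular laws unless their expected correlation profiles agree
asymptotically. His argument rests on a four-point estimate for overlapping Brownian increments.
We give a one-page proof of the full theorem which needs no such estimate. Pairs of distant times
are discarded by a first-moment bound, and the remaining pairs rarely overlap. Of Brownian motion
we use only the independence of disjoint increments and the maximum of the density of a single
increment.
\end{abstract}

\maketitle

\section{Introduction}

Let $W=(W_t)_{t\in[0,1]}$ be a standard planar Brownian motion. It carries each Borel probability
measure $\mu$ on $[0,1]$ to a random element $W_*\mu$ of $\cP(\bbR^2)$, the space of Borel
probability measures on the plane with the weak topology. Suppose that $\mu$ is one of two known
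candidates. Does one sample of $W_*\mu$ tell us which? Prompted by a question of Hochman,
Troscheit~\cite{Troscheit2026} gave a sufficient condition that can separate even candidates of
equal dimension. It is phrased in terms of the \emph{correlation integral}
\[
  \cC_r(\nu)=(\nu\times\nu)\{(x,y)\colon\abs{x-y}<r\},
  \qquad\nu\in\cP(\bbR^2),\quad r>0.
\]
The purpose of this note is to prove his criterion by a simpler argument.

\subsection{Distinguishing image measures}

Fix $0<s<1$ and write $B(x,\rho)$ for the open ball. We call a probability measure $\mu$ on
$[0,1]$ \emph{$s$-Frostman}, with constant $A\geq1$, if
\begin{equation}\label{eq:frostman}
  \mu(B(x,\rho))\leq A\rho^s\qquad\text{for all }x\in[0,1]\text{ and }\rho>0.
\end{equation}
Only the radii $\rho\leq1$ impose a condition here. The \emph{correlation profile} of $\mu$ is
\[
  H_\mu^s(t)=e^{2st}\,\bbE\cC_{e^{-t}}(W_*\mu),\qquad t\geq0.
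\]

\begin{theorem}[{Troscheit~\cite[Theorem~1.1]{Troscheit2026}}]\label{thm:main}
Suppose that $0<s<1$ and that two $s$-Frostman probability measures $\mu_1,\mu_2$ on $[0,1]$
satisfy
\begin{equation}\label{eq:separation}
  \limsup_{t\to\infty}\abs{H_{\mu_1}^s(t)-H_{\mu_2}^s(t)}>0.
\end{equation}
Then $\Law(W_*\mu_1)$ and $\Law(W_*\mu_2)$ are mutually singular measures on $\cP(\bbR^2)$.
\end{theorem}

The separation results of~\cite{Troscheit2026} for self-similar measures and sets, such as that
between lattice and non-lattice systems, all pass through this theorem. Their other ingredients,
including the renewal analysis of $H_\mu^s$ and the recovery of $W_*\mu$ from its support, are
separate results which we do not revisit.

\subsection{Related literature}

The only earlier proof of Theorem~\ref{thm:main} that we know of is Troscheit's, together with
the variant in his Lean formalisation, which reaches the same key estimate by dyadic summation.
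That proof bounds the variance of $\cC_r(W_*\mu)$. The joint Gaussian density of two overlapping
increments is estimated through a covariance determinant, and the resulting bound is integrated
over four times, with different outcomes for $s<1/2$, $s=1/2$ and $s>1/2$
\cite[Section~5]{Troscheit2026}. An integral formula for $H_\mu^s$ shows that it is bounded and
uniformly continuous \cite[Section~2]{Troscheit2026}, and interpolation between grids then gives
almost sure concentration at all small scales \cite[Section~6]{Troscheit2026}. We take from that
paper the choice of statistic and the plan of separating the laws by concentration about the
mean. We use none of the three steps just described.

For Lebesgue measure on the time interval, the correlation integral of the image measures the
approximate self-intersections of the path. Pemantle, Peres and
Shapiro~\cite{PemantlePeresShapiro1996} proved a strong law for a smoothed version of this
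quantity. Ignoring returns after a long time is a classical device, familiar from the proof of the
Kesten--Spitzer--Whitman theorem on the range of a random walk, see
\cite[Section~4]{Spitzer1964} and \cite[Section~6.3]{Durrett2019}. Our variance bound for the
remaining part is a continuous form of the usual one for $m$-dependent sums, as in
Hoeffding--Robbins~\cite{HoeffdingRobbins1948}. What we add is the observation that, for $s<1$,
such a truncation makes any estimate on overlapping increments unnecessary.

\subsection{Proof strategy and organisation}

We need the fluctuations of $\cC_r(W_*\mu)$ to be of smaller order than $r^{2s}$. We split the
pairs of times $(u,v)$ at a gap $h$, and measure the two parts in different norms. The pairs with
$\abs{u-v}\geq h$ contribute $O(r^2h^{s-1})$ in $L^1$, which is negligible when $h\gg r^2$. The
contribution of the other pairs fluctuates by $O(h^{3s/2})$ in $L^2$, which is negligible when
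$h\ll r^{4/3}$. The choice $h=r^{3/2}$ meets both requirements for every $s$.

Section~\ref{sec:truncation} carries this out, and Section~\ref{sec:singularity} deduces
Theorem~\ref{thm:main} by looking along a single sequence of radii. These two sections contain the
entire proof. Section~\ref{sec:extensions}, which the proof does not use, discusses what else the
method gives.

\subsection{Back matter}

This note was written by a large language model. In contrast to~\cite{Troscheit2026}, it has no
accompanying formalisation.

\section{The truncation bound}\label{sec:truncation}

Put $\gamma=\min\{s/4,(1-s)/2\}>0$.

\begin{proposition}\label{thm:truncation}
If $\mu$ is $s$-Frostman with constant $A$, then there is $C=C(s,A)$ such that
\[
  \bbE\abs[\big]{\cC_r(W_*\mu)-\bbE\cC_r(W_*\mu)}\leq Cr^{2s+\gamma},
  \qquad0<r\leq1.
\]
\end{proposition}

\begin{proof}
Let $\xi_{u,v}$ be the indicator of the event $\{\abs{W_u-W_v}<r\}$, and let $h>0$. Then
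$\cC_r(W_*\mu)=N+F$, where the near and far parts are
\[
  N=\int_{\abs{u-v}<h}\xi_{u,v}\dd\mu^2(u,v),
  \qquad
  F=\int_{\abs{u-v}\geq h}\xi_{u,v}\dd\mu^2(u,v).
\]

We begin with the near part. By Fubini's theorem,
\[
  \Var N=\int_{\abs{u-v}<h,\ \abs{u'-v'}<h}\Cov(\xi_{u,v},\xi_{u',v'})\dd\mu^4(u,v,u',v').
\]
If $\abs{u-u'}\geq2h$, the two increments are taken within the disjoint intervals $B(u,h)$ and
$B(u',h)$, so they are independent and the covariance is zero. Otherwise we bound the covariance
by $1$. In that case $v'\in B(u',h)$, $u'\in B(u,2h)$ and $v\in B(u,h)$, so three applications of
\eqref{eq:frostman} give
\begin{equation}\label{eq:near}
  \Var N\leq2A^3h^{3s}.
\end{equation}

We turn to the far part. For $u\neq v$, the density of $W_u-W_v$ is at most $1/(2\pi\abs{u-v})$,
whence
\[
  \bbE\xi_{u,v}\leq\frac{r^2}{2\abs{u-v}}
  =\frac{r^2}{2}\int_{\abs{u-v}}^\infty\frac{\dd\rho}{\rho^2}.
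\]
We integrate over the pairs with $\abs{u-v}\geq h$, exchange the integrals and use
\eqref{eq:frostman} to get
\begin{equation}\label{eq:far}
  \bbE F
  \leq\frac{r^2}{2}\int_h^\infty\mu^2\{\abs{u-v}<\rho\}\frac{\dd\rho}{\rho^2}
  \leq\frac{Ar^2}{2}\int_h^\infty\rho^{s-2}\dd\rho
  =\frac{Ar^2h^{s-1}}{2(1-s)}.
\end{equation}

Now take $h=r^{3/2}$. Since $F\geq0$, the triangle and Cauchy--Schwarz inequalities yield
\[
  \bbE\abs{N+F-\bbE(N+F)}
  \leq\sqrt{\Var N}+2\bbE F
  \leq r^{2s}\Bigl(\sqrt{2A^3}\,r^{s/4}+\frac{A}{1-s}\,r^{(1-s)/2}\Bigr).\qedhere
\]
\end{proof}

\section{Mutual singularity}\label{sec:singularity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:separation}, we may choose $\eps>0$ and $t_n\geq n$ with
$\abs{H_{\mu_1}^s(t_n)-H_{\mu_2}^s(t_n)}\geq\eps$ for all $n\geq1$. Put $r_n=e^{-t_n}$. The sets
\[
  \cE_i=\bigl\{\nu\in\cP(\bbR^2)\colon
  r_n^{-2s}\cC_{r_n}(\nu)-H_{\mu_i}^s(t_n)\to0\text{ as }n\to\infty\bigr\},
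  \qquad i\in\{1,2\},
\]
are then disjoint. They are Borel, because $\cC_r(\nu)$ is the $\nu\times\nu$-measure of an open
set and hence is lower semicontinuous in $\nu$. Applying Proposition~\ref{thm:truncation} to
$\mu_i$, we find
\[
  \bbE\sum_{n\geq1}\abs[\big]{r_n^{-2s}\cC_{r_n}(W_*\mu_i)-H_{\mu_i}^s(t_n)}
  \leq C\sum_{n\geq1}e^{-\gamma n}<\infty.
\]
The random series is therefore almost surely finite, and its terms tend to zero. That is,
$\bbP(W_*\mu_i\in\cE_i)=1$ for both $i$, and the two laws are carried by disjoint Borel sets.
\end{proof}

\section{Extensions and limitations of truncation}\label{sec:extensions}

\subsection{Uniform concentration}

Proposition~\ref{thm:truncation} does not recover the variance bound of
\cite[Theorem~5.2]{Troscheit2026}, which has both a stronger norm and a better exponent. It does
recover the almost sure statement \cite[Theorem~6.1]{Troscheit2026} that was derived from that
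bound. As there, we fill the gaps in a sequence of radii by monotonicity.

\begin{corollary}
If $\mu$ is $s$-Frostman, then almost surely $e^{2st}\cC_{e^{-t}}(W_*\mu)-H_\mu^s(t)\to0$ as
$t\to\infty$.
\end{corollary}

\begin{proof}
Write $m(r)=\bbE\cC_r(W_*\mu)$ and $\Delta(r)=r^{-2s}\abs{\cC_r(W_*\mu)-m(r)}$. Put
$r_n=n^{-2/\gamma}$, so that $\lambda_n=r_n/r_{n+1}\to1$. Proposition~\ref{thm:truncation} gives
$\sum_n\bbE\Delta(r_n)<\infty$, and so $\Delta(r_n)\to0$ almost surely.

The bound $N\leq Ah^s$ and \eqref{eq:far}, both with $h=r^2$, show that $m(r)\leq C'r^{2s}$ for
some constant $C'$. Also $m(\lambda r)\leq\lambda^2m(r)$ for $\lambda\geq1$, since the density of
a planar Brownian increment is radially decreasing. Both $\cC_r(W_*\mu)$ and $m(r)$ are
non-decreasing in $r$. Hence, almost surely,
\begin{align*}
  \sup_{r_{n+1}\leq r\leq r_n}\Delta(r)
  &\leq\lambda_n^{2s}\Delta(r_n)+\Delta(r_{n+1})+r_{n+1}^{-2s}\bigl(m(r_n)-m(r_{n+1})\bigr)\\
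  &\leq\lambda_n^{2s}\Delta(r_n)+\Delta(r_{n+1})+C'(\lambda_n^2-1)\to0.\qedhere
\end{align*}
\end{proof}

\subsection{Other processes}

The proof does not depend on the process being Gaussian or planar. Let $X$ be a c\`adl\`ag process
in $\bbR^d$ with independent increments, and suppose that, for some $L,\alpha>0$ and $\beta>s$,
\[
  \bbP(\abs{X_u-X_v}<r)\leq L\Bigl(\frac{r^\alpha}{\abs{u-v}}\Bigr)^{\beta},
  \qquad u\neq v,\quad r>0.
\]
Then \eqref{eq:near} holds unchanged. Writing
$\delta^{-\beta}=\beta\int_\delta^\infty\rho^{-\beta-1}\dd\rho$, we obtain
$\bbE F\leq AL\beta(\beta-s)^{-1}r^{\alpha\beta}h^{s-\beta}$ in place of \eqref{eq:far}. The
choice $h=r^{3\alpha/4}$ gives
\[
  \bbE\abs[\big]{\cC_r(X_*\mu)-\bbE\cC_r(X_*\mu)}
  \leq Cr^{\alpha s}\bigl(r^{\alpha s/8}+r^{\alpha(\beta-s)/4}\bigr).
\]
The argument of Section~\ref{sec:singularity} now proves Theorem~\ref{thm:main} for $X$, with the
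profile $e^{\alpha st}\,\bbE\cC_{e^{-t}}(X_*\mu)$. For example, an isotropic $\alpha$-stable
process in $\bbR^d$, $0<\alpha\leq2$, has a bounded density at time $1$. By scaling, it satisfies
the hypothesis with $\beta=d/\alpha$ whenever $s<d/\alpha$.

\begin{thebibliography}{9}

\bibitem{Durrett2019}
R.~Durrett,
\emph{Probability: Theory and Examples},
5th ed., Cambridge University Press, 2019.

\bibitem{HoeffdingRobbins1948}
W.~Hoeffding and H.~Robbins,
\emph{The central limit theorem for dependent random variables},
Duke Math. J. \textbf{15} (1948), 773--780.

\bibitem{PemantlePeresShapiro1996}
R.~Pemantle, Y.~Peres and J.~W.~Shapiro,
\emph{The trace of spatial Brownian motion is capacity-equivalent to the unit square},
Probab. Theory Related Fields \textbf{106} (1996), 379--399. arXiv:math/0404088.

\bibitem{Spitzer1964}
F.~Spitzer,
\emph{Principles of Random Walk},
Van Nostrand, Princeton, 1964.

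\bibitem{Troscheit2026}
S.~Troscheit,
\emph{Distinguishing sets and measures from their planar Brownian images},
preprint, 2026. arXiv:2610.16339.

\end{thebibliography}

\end{document}
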